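# Minimax Elicitability of Functionals of Imprecise Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A functional of a set of distributions is minimax elicitable if it is the unique minimiser of a worst-case expected score. Bailie and Derr (2025) gave necessary conditions for minimax elicitability and asked whether they characterise it. We show that their conditions on level sets are not sufficient. We then give a characterisation on finite outcome spaces and finite mixture models, for continuous functionals that are nowhere locally constant on single distributions. Four qualitative properties hold exactly when the functional solves a variational inequality for a field of directions, which is unique. For an arbitrary action domain, elicitability is equivalent to these properties together with an inequality along cycles. For real-valued functionals, the inequality is replaced by the finiteness of an explicit integral. We construct the score, show that it is unique up to affine transformations in the transversal case, and prove that no test on finitely many sets can replace the integral condition. Worst-case quantiles and expectiles turn out not to be functions of any minimax elicitable functional, whereas the worst-case variance is.

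## 1 Introduction

Decisions often have to be taken before a single probability model has been agreed on. An insurer may hold several plausible loss models, a regulator several scenarios, and a learning algorithm data from several populations. A common response is to keep the whole set of distributions, called a *credal set* or *ambiguity set*, and to minimise the largest expected score over it. This is the Γ-minimax rule of robust Bayesian statistics and the objective of distributionally robust optimisation. It is natural to ask which features of a credal set can be obtained in this way.

For a single distribution, this is the classical question of *elicitability* (Osband, 1985; Gneiting, 2011). For real-valued functionals it has a simple answer. A continuous and nowhere locally constant functional is elicitable if and only if its level sets are convex (Lambert, Pennock and Shoham, 2008; Steinwart, Pasin, Williamson and Zhang, 2014).

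Bailie and Derr (2025) posed the corresponding problem for credal sets. They showed that the level sets of a minimax elicitable functional are closed under mixtures and unions, and that its restriction to single distributions is elicitable. They also related it to distributions of maximal Bayes risk. Whether these conditions characterise elicitability is their central open question. Their partial converse presupposes a score whose least favourable distributions reproduce the functional, so it does not say when such a score exists.

In this paper we solve the problem for continuous functionals, under the same non-constancy assumption as in the classical theorem. Section 2 sets up the framework. In Section 3 we add two necessary properties to the two known ones. Theorem 3.4 shows that the four together determine, from the functional alone, the direction of the score of every report. Theorem 3.6 then decides whether these directions can be scaled to form a score, for an arbitrary action domain.

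The main result for real-valued functionals is Theorem 4.2. Elicitability holds if and only if the four properties hold and

$$\int \frac{|\mathrm du_t|}{\sin\angle(u_t,v_t)}$$

is locally finite. Here $u_t$ is the direction of the report $t$, and $v_t$ is the normal of its level set among single distributions. Section 5 applies this to worst-case risk measures. Section 6 discusses related work, and two longer proofs are in the Appendix.

All functionals in this paper are single-valued. The characterisations do not cover set-valued rules with finitely many actions, or infinite-dimensional classes of distributions. The impossibility results extend to every larger class.

## 2 Precise and minimax elicitability

### 2.1 Scoring functions for single distributions

Let $F_0,\dots,F_n$, $n\ge1$, be linearly independent probability measures on an observation domain $\mathsf O$, and let

$$\mathcal M=\Big\{\sum_i\lambda_iF_i \;\Big|\; \lambda_i>0,\ \sum_i\lambda_i=1\Big\}.$$

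If the $F_i$ are point masses, $\mathcal M$ consists of the strictly positive distributions on a finite set. We identify $\mathcal M$ with an open simplex in $\mathbb R^n$. Its boundary is treated in Proposition 4.5.

Let $\mathsf A$ be an action domain. A *score* is a map $S\colon\mathsf A\times\mathsf O\to\mathbb R$ such that each $S(a,\cdot)$ is integrable under every $F_i$. The expected score $S_a(p)=\int S(a,y)\,\mathrm dp(y)$ is affine in $p$, and we write $s_a$ for its gradient. By linear independence, every affine function arises in this way. We therefore identify a score with the family $(S_a)_{a\in\mathsf A}$, and call it *bounded* if this family is uniformly bounded on $\mathcal M$.

A score is *strictly consistent* for $\Gamma\colon\mathcal M\to\mathsf A$ if $\Gamma(p)$ is the unique minimiser of $a\mapsto S_a(p)$ for every $p$. Its Bayes risk $H(p)=\min_aS_a(p)$ is then concave, with supergradient $s_{\Gamma(p)}$ at $p$. Since $\mathcal M$ is open, $H$ is locally Lipschitz and $p\mapsto s_{\Gamma(p)}$ is locally bounded.

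### 2.2 Scoring functions for credal sets

Worst-case expectations do not change when a set is replaced by its closed convex hull. We therefore work with the space $\mathcal K$ of non-empty compact convex subsets of $\mathcal M$, equipped with the Hausdorff metric. Write $K\vee L$ for the convex hull of $K\cup L$, and $h_K(u)=\max_{p\in K}\langle u,p\rangle$. Support functions are affine under Minkowski mixtures, and $h_{K\vee L}=\max(h_K,h_L)$. Moreover,

$$h_{K\cap L}=\min(h_K,h_L)\quad\text{if }K\cup L\text{ is convex},\tag{2.1}$$

because a segment from a maximiser in $K$ to a maximiser in $L$ meets $K\cap L$.

A *functional* is a surjective map $T\colon\mathcal K\to\mathsf A$. Its *precise restriction* is $\Gamma(p)=T(\{p\})$, with level sets $\Lambda_a=\Gamma^{-1}(a)$.

**Definition 2.1 (Elicitability, regularity).**

(i) A score *elicits* $T$ if, for every $K\in\mathcal K$, the report $T(K)$ is the unique minimiser of $a\mapsto\max_{p\in K}S_a(p)$. If such a score exists, $T$ is *(minimax) elicitable*.

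(ii) $T$ is *regular* if $\mathsf A$ is a metric space, $T$ is continuous, and no $\Lambda_a$ has an interior point.

**Definition 2.2 (Directional functional).** $T$ is *directional* if every $\Lambda_a$ is convex and there are vectors $u_a\in\mathbb R^n$, each of length one or zero, such that

$$T(K)=a\iff\text{some }p\in K\cap\Lambda_a\text{ maximises }\langle u_a,\cdot\rangle\text{ over }K.\tag{2.2}$$

The following saddle-point observation is standard; cf. Grünwald and Dawid (2004).

**Lemma 2.3.** *Let $S$ be strictly consistent for $\Gamma$. If $p\in K\cap\Lambda_a$ maximises $S_a$ over $K$, then $a$ is the unique minimiser of $b\mapsto\max_KS_b$. In particular, if $T$ is directional and each $s_a$ is a non-negative multiple of $u_a$, then $S$ elicits $T$.*

*Proof.* For $b\ne a$ we have $\max_KS_a=S_a(p)<S_b(p)\le\max_KS_b$. ∎

## 3 Structural results

### 3.1 Four properties and their implications

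**Definition 3.1.** We consider the following properties, each required for all $K,L\in\mathcal K$.

- **(P1)** *Mixture.* If $T(K)=T(L)=a$, then $T((1-\lambda)K+\lambda L)=a$ for all $\lambda\in[0,1]$.
- **(P2)** *Union.* If $T(K)=T(L)=a$, then $T(K\vee L)=a$.
- **(P3)** *Cut.* If $K\cup L$ is convex, then $T(K\cap L)\in\{T(K),T(L)\}$.
- **(P4)** *Saturation.* If $T$ is constant on a neighbourhood of $K$ and $L\supseteq K$, then $T(L)=T(K)$.

The first two are due to Bailie and Derr (2025). Property (P3) says that two enlargements of a credal set in disjoint sets of directions cannot both change the report. Property (P4) says that a report which survives all small perturbations survives all enlargements.

**Lemma 3.2.** *Let $T$ be continuous and satisfy (P2) and (P3). If $K\cup L$ is convex, then, as multisets,*

$$\{T(K\cap L),T(K\cup L)\}=\{T(K),T(L)\}.$$

*Proof.* By (P3) and symmetry, assume $T(K\cap L)=T(K)$. Put $K_\lambda=(1-\lambda)K+\lambda(K\cup L)$ and $N_\lambda=K_\lambda\cap L$. The union $K_\lambda\cup L=K\cup L$ is convex, so $N_\lambda$ is continuous in $\lambda$ by (2.1). Also $N_1=L$.

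Let $\lambda^*$ be the least $\lambda$ with $T(N_\lambda)=T(L)$. For $\lambda<\lambda^*$, (P3) gives $T(N_\lambda)=T(K_\lambda)$. This equality also holds at $\lambda^*$, by continuity if $\lambda^*>0$ and by assumption otherwise. Hence $T(K_{\lambda^*})=T(L)$, and (P2) yields $T(K\cup L)=T(L)$. ∎

**Lemma 3.3.** *Let $T$ be continuous and satisfy (P2) and (P3).*

*(i) For every $K$ and every linear subspace $Z$, there is $x\in K$ with $T(K)=T(K\cap(x+Z))$. In particular, $T(K)\in\Gamma(K)$.*

*(ii) If $K\cup L$ is convex and $L\cap\Lambda_a=\emptyset$, then $T(K\cup L)=a$ if and only if $T(K)=a$.*

*(iii) If every point of $K$ lies in a credal subset of $K$ with value $a$, then $T(K)=a$.*

*Proof.* (i) When a hyperplane cuts a credal set, Lemma 3.2 shows that one of the two closed pieces keeps the value. Bisect repeatedly along the coordinates of $Z^\perp$, always keeping such a piece. The pieces decrease to a slice $K\cap(x+Z)$, and continuity applies. The last claim is the case $Z=\{0\}$.

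(ii) By (i), neither $L$ nor $K\cap L$ has value $a$. Now use Lemma 3.2.

(iii) Convex hulls of finitely many such subsets have value $a$ by (P2), and they approximate $K$. ∎

### 3.2 Directional representation

**Theorem 3.4.** *Let $T$ be regular.*

*(i) $T$ is directional if and only if it satisfies (P1)–(P4).*

*(ii) In that case the vectors $u_a$ are unique, and at most one of them is zero. The set of $p$ with $u_{\Gamma(p)}\ne0$ is open, and $p\mapsto u_{\Gamma(p)}$ is continuous on it.*

*(iii) If $S$ elicits $T$, then $T$ is directional and each $s_a$ is a positive multiple of $u_a$.*

When $\Lambda_a$ is convex, regularity makes $E_a=\operatorname{span}(\Lambda_a-\Lambda_a)$ a proper subspace of $\mathbb R^n$. The proof rests on the following lemma.

**Lemma 3.5.** *Let $T$ be regular with convex sets $\Lambda_a$. Suppose that vectors $u_a$ of length one or zero satisfy:*

*(α) the implication "⇐" in (2.2) holds;*

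*(β) for each $p\in\Lambda_a$, the directions $d$ with $T([p,p+\varepsilon d])\ne a$ for some $\varepsilon>0$ are dense in $\{d\mid\langle u_a,d\rangle>0\}$.*

*Then $T$ is directional with these vectors, and the last sentence of Theorem 3.4(ii) holds.*

*Proof.* Let $p\in\Lambda_a$ with $u_a\ne0$, and take $d,\varepsilon$ as in (β). By continuity, $T([x,x+\varepsilon d])\ne\Gamma(x)$ for all $x$ near $p$. By (α), $\langle u_{\Gamma(x)},d\rangle>0$ for these $x$. So $u_{\Gamma(x)}$ is a unit vector near $p$. Every limit point $w$ of it as $x\to p$ is non-negative on the half-space in (β), which forces $w=u_a$.

Given $K$, we claim that some $p\in K$ maximises $\langle u_{\Gamma(p)},\cdot\rangle$ over $K$. This is trivial if $u_{\Gamma(p)}=0$ for some $p\in K$. Otherwise, take a fixed point of the continuous map $x\mapsto\operatorname{proj}_K(x+u_{\Gamma(x)})$, which exists by Brouwer's theorem. By (α), $T(K)=\Gamma(p)$. This proves "⇒". ∎

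*Proof of Theorem 3.4.* (i) Let $T$ be directional. For (P1), mix the two maximisers given by (2.2). For (P2), take the one with the larger value of $\langle u_a,\cdot\rangle$. For (P3), note that by (2.1) a maximiser over $K\cap L$ is a maximiser over $K$ or over $L$.

For (P4), let $T(K)=a$, with maximiser $p\in\Lambda_a$. If $u_a\ne0$, there are points $q\notin\Lambda_a$ arbitrarily near $p$ with $\langle u_a,q-p\rangle>0$. Such a $q$ is the only maximiser over $K\vee\{q\}$, so $T(K\vee\{q\})\ne a$. Constancy near $K$ therefore forces $u_a=0$, and then every $L\supseteq K$ has value $a$. The converse is proved in Appendix A.

(ii) For $p\in\Lambda_a$ and $d\notin E_a$, (2.2) shows that $T([p,p+\varepsilon d])\ne a$ if and only if $\langle u_a,d\rangle>0$. This determines $u_a$ and gives (β), so Lemma 3.5 applies. If two of the vectors were zero, a segment joining their level sets would have two values.

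(iii) The sets $\Lambda_a$ are convex because expected scores are affine. Put $u_a=s_a/|s_a|$, or $u_a=0$ if $s_a=0$. Lemma 2.3 gives (α).

For (β), let $p\in\Lambda_a$ and $d\notin E_a$ with $\langle s_a,d\rangle>0$. Put $q=p+\varepsilon d\in\mathcal M$ and $x=p+\eta d$, where $0<\eta<\varepsilon$, and let $b=\Gamma(x)\ne a$. The affine function $S_b-S_a$ is positive at $p$ and negative at $x$, so $S_b(q)<S_a(q)$. Moreover, as $\eta\to0$,

$$S_b(p)=H(x)-\eta\langle s_b,d\rangle\longrightarrow H(p)<S_a(q).$$

For small $\eta$, the report $b$ thus has a smaller worst-case score than $a$ on $[p,q]$. Hence $T([p,q])\ne a$, and Lemma 3.5 applies. ∎

### 3.3 Elicitability on general action domains

By Theorem 3.4, the functional fixes the direction of each $s_a$. It remains to decide whether suitable lengths exist.

Let $T$ be regular and directional. A *cycle* is a finite sequence $c=(p_1,\dots,p_k)$ in $\mathcal M$, with $p_{k+1}=p_1$. For a compact subset $D$ of the open set $\Omega=\{(p,q)\mid\Gamma(p)\ne\Gamma(q)\}$, put

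$$\delta_a(c)=\sum_{i:\,\Gamma(p_i)=a}\langle u_a,p_{i+1}-p_i\rangle,\qquad N_D(c)=\#\{i\mid(p_i,p_{i+1})\in D\}.$$

**Theorem 3.6.** *Let $T$ be regular, and let $\kappa\colon\mathsf A\to(0,\infty)$ be a growth bound. Then $T$ is elicited by a score with $\sup_a|s_a|/\kappa_a<\infty$ if and only if it satisfies (P1)–(P4) and, for every compact $D\subset\Omega$, there is $\varepsilon>0$ with*

$$\sum_a\kappa_a\,\delta_a(c)^+\ge\varepsilon N_D(c)\qquad\text{for all cycles }c.\tag{3.1}$$

Every score obeys some growth bound. The choice $\kappa\equiv1$ characterises elicitability by a bounded score, since bounded gradients make $H$ Lipschitz.

*Proof.* *Necessity.* Theorem 3.4 gives (P1)–(P4). Put $R(p,q)=S_{\Gamma(p)}(q)-H(q)\ge0$. We claim that $\inf_DR>0$.

If not, compactness and the local boundedness of supergradients give $(p,q)\in D$ and an affine $\psi\ge H$ with $\psi=H$ at $p$ and $q$. By concavity, $\psi=H$ on $[p,q]$. Let $b$ be the value of $\Gamma$ at the midpoint. Then $S_b-\psi$ is non-negative at both endpoints and zero at the midpoint, so it vanishes at both endpoints. Thus $\Gamma(p)=b=\Gamma(q)$, a contradiction.

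Summing along a cycle, the values of $H$ cancel. We obtain (3.1) from

$$N_D(c)\inf_DR\le\sum_iR(p_i,p_{i+1})=\sum_a|s_a|\,\delta_a(c)\le\sup_a\frac{|s_a|}{\kappa_a}\sum_a\kappa_a\,\delta_a(c)^+.$$

*Sufficiency.* Fix $D$ and a corresponding $\varepsilon\le1$. We first find $\theta\in\prod_a[0,\kappa_a]$ with

$$\sum_a\theta_a\delta_a(c)\ge\varepsilon N_D(c)\qquad\text{for all cycles }c.\tag{3.2}$$

By Tychonoff's theorem, it suffices to treat finitely many cycles $c_1,\dots,c_r$. Take positive integers $\lambda_j$, run through each $c_j$ exactly $k\lambda_j$ times, and concatenate. Concatenation alters only $r$ steps, which do not depend on $k$. Dividing (3.1) by $k$ and letting $k\to\infty$ gives

$$\max_\theta\sum_j\lambda_j\Big(\sum_a\theta_a\delta_a(c_j)-\varepsilon N_D(c_j)\Big)\ge0.$$

By homogeneity and continuity, this holds for all real $\lambda_j\ge0$. Only finitely many coordinates of $\theta$ occur, so the minimax theorem provides one $\theta$ that works for every $c_j$.

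Now exhaust $\Omega$ by compact sets $D_l$, $l\ge1$, with corresponding $\varepsilon_l$ and $\theta^l$. Set

$$\theta=\sum_l2^{-l}\theta^l,\qquad\eta=\sum_l2^{-l}\varepsilon_l\mathbf 1_{D_l},\qquad\varphi(p,q)=\theta_{\Gamma(p)}\langle u_{\Gamma(p)},q-p\rangle-\eta(p,q).$$

Then $\eta>0$ on $\Omega$. By (3.2), $\varphi$ has a non-negative sum along every cycle.

Following Rockafellar (1966), fix $p_0$ and let $H(q)$ be the infimum of the sums of $\varphi$ along finite chains from $p_0$ to $q$. This is finite, as $H(q)\ge-\varphi(q,p_0)$, and it satisfies $H(q)\le H(p)+\varphi(p,q)$. The affine function

$$S^p(q)=H(p)+\theta_{\Gamma(p)}\langle u_{\Gamma(p)},q-p\rangle$$

therefore satisfies $S^p\ge H+\eta(p,\cdot)$ and $S^p(p)=H(p)$.

If $\Gamma(p)=\Gamma(p')$, then $S^p$ and $S^{p'}$ have the same gradient, and each is at most the other at its own base point. So they coincide, and $S_{\Gamma(p)}=S^p$ defines a score. It is strictly consistent for $\Gamma$ because $\eta>0$ on $\Omega$. By Lemma 2.3, it elicits $T$. ∎

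**Example 3.7.**

(i) Let $T(K)$ be the midpoint of the interval of means attained on $K$, where the mean is not constant on $\mathcal M$. This functional satisfies (P1) and (P2), and its precise restriction is the mean. After an affine change of units, take slabs $K,L$ of one credal set with intervals of means $[0,2]$ and $[1,4]$. Then $T(K\cap L)=3/2$, while $T(K)=1$ and $T(L)=5/2$. So (P3) fails, and $T$ is not elicitable.

(ii) Let $n=2$ and $0\in\mathcal M$, and put $z(p)=-p-Jp$, where $J$ is the rotation by a right angle. Since $\langle z(p)-z(q),p-q\rangle=-|p-q|^2$, exactly one $p\in K$ maximises $\langle z(p),\cdot\rangle$ over $K$. Call it $T(K)$. This functional is regular and directional, and $\Gamma$ is the identity. On the cycle $(p,Jp,J^2p,J^3p)$ with small $p\neq0$, all $\delta_a$ vanish. So (3.1) fails for every $\kappa$, and $T$ is not elicitable.

## 4 Real-valued functionals

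### 4.1 Notation

Let $\Gamma\colon\mathcal M\to\mathbb R$ be continuous, with convex level sets that have no interior points, and put $I=\Gamma(\mathcal M)$. For $r<t$ in $I$, a *separator* is an affine function $W$ with unit gradient such that $W\le0$ on $\Lambda_r$ and $W\ge0$ on $\Lambda_t$.

A segment from $\Lambda_r$ to a point $q$ with $\Gamma(q)\ge t$ meets $\Lambda_t$. Hence $W\ge0$ on $\{\Gamma\ge t\}$, and similarly $W\le0$ on $\{\Gamma\le r\}$. The same holds with strict inequalities for $W$. We call this the *crossing argument*.

**Lemma 4.1.** *$I$ is an open interval. There is a continuous family $(V_t)_{t\in I}$ of affine functions with unit gradients $v_t$ such that $V_t(p)$ has the sign of $\Gamma(p)-t$. Any separators for $r<t$ converge to $V_\tau$ as $r,t\to\tau\in I$.*

*Proof.* On each segment, $\Gamma$ is continuous with connected level sets, hence monotone. If it attained an extreme value $t$ at $p$, one of $p\pm d$ would lie in $\Lambda_t$ for every small $d$. Then $\Lambda_t$ would have an interior point. So $I$ is open.

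Each $\Lambda_t$ lies in a hyperplane. The two open sides of this hyperplane in $\mathcal M$ are connected and miss $\Lambda_t$, and $\Gamma-t$ takes both signs on open sets. So it has opposite constant signs on the two sides and vanishes on the hyperplane. This defines $V_t$.

Separators form a bounded family, since each vanishes somewhere in $\mathcal M$. By the crossing argument, any limit as $r,t\to\tau$ is non-negative on $\{\Gamma>\tau\}$ and non-positive on $\{\Gamma<\tau\}$. It therefore equals $V_\tau$. As $V_t$ is itself a separator for every $r<t$, continuity follows. ∎

Now let $T$ be real-valued, regular and directional, so that $\mathsf A=I$. The set $I^\circ=\{t\mid u_t\ne0\}$ is either $I$ or $I\setminus\{t^*\}$ for a single report $t^*$. A segment transversal to $\Lambda_\tau$ is mapped homeomorphically by $\Gamma$ onto a neighbourhood of $\tau$. By Theorem 3.4(ii), the curve $t\mapsto u_t$ is therefore continuous on $I^\circ$.

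For $t\in I^\circ$, let $P_t$ be the orthogonal projection onto $u_t^\perp$, and put

$$\sigma_t=|P_tv_t|=\sin\angle(u_t,v_t).$$

Where the curve $u$ has finite length, $|\mathrm du|$ denotes its arc length measure.

### 4.2 The integral criterion

**Theorem 4.2.** *Let $T$ be real-valued and regular.*

*(i) $T$ is elicitable if and only if it satisfies (P1)–(P4) and, on every compact interval $J\subset I^\circ$, the curve $u$ has finite length and*

$$\int_J\frac{|\mathrm du_t|}{\sigma_t}<\infty.\tag{4.1}$$

*Here $1/0=\infty$, so $|\mathrm du|$ must give no mass to $\{\sigma=0\}$.*

*(ii) If $T$ is elicitable and $u_t\notin\mathbb Rv_t$ for all $t$, then the expected score is unique up to a positive factor and an additive constant.*

*Proof.* *Necessity in (i).* Let $S$ elicit $T$. Theorem 3.4 gives (P1)–(P4) and $s_t=\rho_tu_t$ with $\rho_t>0$ on $I^\circ$. For $r<t$, the function $S_r-S_t$ is negative on $\Lambda_r$ and positive on $\Lambda_t$. Hence

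$$s_r-s_t=mw,\tag{4.2}$$

where $m>0$ and $w$ is the gradient of a separator.

It suffices to prove (4.1) near a given $\tau\in I^\circ$. Choose a unit vector $z$ with $\langle z,u_\tau\rangle>0$ and $\langle z,v_\tau\rangle\ne0$. By Lemma 4.1, there is a compact interval $J$ around $\tau$ on which $\langle z,u_t\rangle>0$ and on which $\langle z,w\rangle$ has a fixed sign and is bounded away from zero. Then $\langle z,s_t\rangle$ is positive and monotone on $J$. Consequently $\rho_t\ge\underline\rho>0$ on $J$, and the numbers $m$ sum to at most a constant $C$ over any partition of $J$.

Applying $P_t$ to (4.2) gives $\rho_rP_tu_r=mP_tw$. Fix $\varepsilon>0$. For consecutive points $r<t$ of a sufficiently fine partition, we have $|w-v_t|\le\varepsilon$ and $|u_r-u_t|\le2|P_tu_r|$. Summing over the partition,

$$\sum\frac{|u_r-u_t|}{\sigma_t+\varepsilon}\le\frac{2C}{\underline\rho}.$$

So $u$ has finite length on $J$. As the mesh tends to zero, the left side converges to $\int_J|\mathrm du_t|/(\sigma_t+\varepsilon)$. Letting $\varepsilon\downarrow0$ yields (4.1).

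*Sufficiency in (i).* By Theorem 3.4, $T$ is directional. For $r<t$, no $p\in\Lambda_r$ and $q\in\Lambda_t$ satisfy

$$\langle u_r,q-p\rangle\le0\le\langle u_t,q-p\rangle,\tag{4.3}$$

since $T([p,q])$ would equal both $r$ and $t$. Thus the convex set

$$\{(\langle u_r,d\rangle,-\langle u_t,d\rangle)\mid d\in\Lambda_t-\Lambda_r\}$$

misses $(-\infty,0]^2$. Separation gives $\alpha,\beta\ge0$, not both zero, with $\langle\alpha u_r-\beta u_t,d\rangle\ge0$ on $\Lambda_t-\Lambda_r$. If $r,t\in I^\circ$ and $u_r\ne u_t$, the vector $w=\alpha u_r-\beta u_t$ is non-zero. After rescaling, it is the gradient of a separator.

Suppose $\sigma_\tau>0$, and let $r<t$ tend to $\tau$ with $u_r\ne u_t$. By Lemma 4.1, $\alpha P_tu_r=P_tw\to P_\tau v_\tau\ne0$. Since $u_r-u_t=P_tu_r+O(|P_tu_r|^2)$, it follows that

$$\frac{u_t-u_r}{|u_t-u_r|}\longrightarrow-\frac{P_\tau v_\tau}{\sigma_\tau}.$$

By the differentiation theorem for measures, this limit is the density of $\mathrm du$ with respect to $|\mathrm du|$ at $|\mathrm du|$-almost every such $\tau$. By (4.1), the set $\{\sigma=0\}$ is $|\mathrm du|$-null. Hence, on $I^\circ$,

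$$\mathrm du_t=-P_tv_t\,\mathrm d\nu(t),\qquad\mathrm d\nu=\frac{\mathbf 1\{\sigma>0\}}{\sigma}\,|\mathrm du|+\mathbf 1\{\sigma=0\}\,\mathrm dt.\tag{4.4}$$

The measure $\nu$ is locally finite and atomless. It also has full support. Indeed, on an open interval of $\nu$-measure zero, $u$ would be constant and $\sigma_\tau$ would be positive at some $\tau$. Then $p\in\Lambda_\tau$ and $q=p+\eta P_\tau v_\tau$ would satisfy (4.3) for small $\eta>0$.

On each component of $I^\circ$, fix $t_0$ and define

$$\rho_t=\exp\Big(-\int_{t_0}^t\langle u_\tau,v_\tau\rangle\,\mathrm d\nu(\tau)\Big),\qquad S_t=\langle u_{t_0},\cdot\rangle-\int_{t_0}^tV_\tau\,\rho_\tau\,\mathrm d\nu(\tau).\tag{4.5}$$

The product rule and (4.4) give $\mathrm d(\rho u)=-\rho v\,\mathrm d\nu$, so $s_t=\rho_tu_t$. Within a component, $t\mapsto S_t(p)$ is strictly decreasing for $t\le\Gamma(p)$ and strictly increasing for $t\ge\Gamma(p)$. If $I^\circ=I$, Lemma 2.3 finishes the proof.

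Suppose that $t^*$ exists. For $t<t^*$, the failure of (4.3) shows that $u_t$ is the gradient of a separator for $t<t^*$. Thus $u_t\to v_{t^*}$ as $t\uparrow t^*$. Just below $t^*$ we therefore have $\langle u,v\rangle\ge1/2$. There $\rho$ decreases to a limit $\rho^-\ge0$, and $\rho\,\mathrm d\nu\le-2\,\mathrm d\rho$ is a finite measure. So $S_t$ converges as $t\uparrow t^*$.

After adding a constant on the left component, this limit is $\rho^-V_{t^*}$. In the same way, we arrange that $S_t\to-\rho^+V_{t^*}$ as $t\downarrow t^*$, with $\rho^+\ge0$. Put $S_{t^*}=0$. The three values $\rho^-V_{t^*}(p)$, $0$, $-\rho^+V_{t^*}(p)$ are non-increasing if $\Gamma(p)\ge t^*$ and non-decreasing if $\Gamma(p)\le t^*$. The strict monotonicity on either side of $\Gamma(p)$ therefore holds on all of $I$, and Lemma 2.3 applies.

(ii) Let $S$ and $S'$ elicit $T$. By Theorem 3.4(iii), $s_t=\gamma_ts'_t$ with $\gamma_t>0$. The local bounds in the necessity proof, together with the local boundedness of supergradients, show that $\gamma$ is locally bounded. Writing (4.2) for both scores gives

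$$(\gamma_r-\gamma_t)s'_t=mw-\gamma_rm'w'.$$

Project onto $w^\perp$. Since $\sigma>0$, the projection of $s'_t$ is locally bounded away from zero for fine partitions. Hence, locally, $|\gamma_r-\gamma_t|\le C'm'|w-w'|$ for a constant $C'$. The numbers $m'$ have bounded sums, and $|w-w'|\to0$ uniformly as the mesh tends to zero. So $\gamma$ is constant.

The locally Lipschitz function $H-\gamma H'$ now has zero gradient almost everywhere. It is therefore a constant, and $S_t-\gamma S'_t$ equals this constant for every $t$. ∎

**Example 4.3.**

(i) On $\mathsf O=\{0,1,2\}$, let $T$ be the functional elicited by $(t-y)^2$. Its precise restriction is the mean, and $u_t\notin\mathbb Rv_t$ for all $t$. Up to a positive factor and an additive constant, the squared error is the only score for $T$. By contrast, the mean of a single distribution is elicited by every Bregman score with a strictly convex generator.

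(ii) Let $n=2$ and $0\in\mathcal M$, with coordinates $(x,y)$. If $K$ meets $\{x>0\}$, let $T(K)$ be the first coordinate of the maximiser of $y+\log x$ over $K\cap\{x>0\}$. Otherwise, let $T(K)=\max_Kx$. Then $T$ is regular and directional, with $v_t=(1,0)$ and $u_t$ proportional to $(1,t^+)$. Near $t=0$, the integral in (4.1) is $\int_0\mathrm d\theta/\sin\theta=\infty$. So $T$ is not elicitable, although its precise restriction is an expectation.

### 4.3 Finite families and the closed simplex

The next result shows that a failure of (4.1) cannot be detected from finitely many values of $T$.

**Proposition 4.4.** *Let $T$ be real-valued and regular, and let it satisfy (P1)–(P4). For every finite family of credal sets, there is a score whose unique minimax report at each member $K$ is $T(K)$.*

*Proof.* Let $t_1<\dots<t_k$ be the values of $T$ on the family. Choose $C\in\mathcal K$ containing all its members, and put $\Lambda'_j=\Lambda_{t_j}\cap C$. These sets are compact and non-empty. The separation following (4.3) can thus be made strict on them, and after a perturbation both coefficients $\alpha_j,\beta_j$ are positive.

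We obtain affine functions $W_j$ with gradients $\alpha_ju_{t_j}-\beta_ju_{t_{j+1}}$ that are negative on $\Lambda'_j$ and positive on $\Lambda'_{j+1}$. By the crossing argument within $C$, $W_j$ is negative on $\Lambda'_i$ for $i\le j$ and positive on $\Lambda'_i$ for $i>j$.

Start with $S_{t_1}=\langle u_{t_1},\cdot\rangle$ and $\rho_1=1$, and set

$$S_{t_{j+1}}=S_{t_j}-\frac{\rho_j}{\alpha_j}W_j,\qquad\rho_{j+1}=\frac{\rho_j\beta_j}{\alpha_j}.$$

Then $s_{t_j}=\rho_ju_{t_j}$, and $t_i$ is the unique best of these reports on $\Lambda'_i$. Give all other reports a large constant score, and argue as in Lemma 2.3. ∎

Distributions with zero weights can be included as follows. The proof is in Appendix B.

**Proposition 4.5.** *Let $\bar T$ be a continuous real-valued functional on the non-empty compact convex subsets of the closed simplex $\overline{\mathcal M}$, with regular restriction $T$ to $\mathcal K$. Then $\bar T$ is elicitable if and only if $T$ is elicited by a bounded score. Equivalently, $T$ satisfies (P1)–(P4) and (3.1) with $\kappa\equiv1$.*

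## 5 Worst-case quantiles and expectiles

The usual way to make a risk measure $\Gamma$ robust is to report its worst-case value $\Gamma^{\rm wc}(K)=\max_{p\in K}\Gamma(p)$.

**Theorem 5.1.** *Let $\Gamma\colon\mathcal M\to\mathbb R$ be continuous, with convex level sets that have no interior points. Then $\Gamma^{\rm wc}$ satisfies (P1)–(P4), and the following are equivalent.*

*(i) $\Gamma^{\rm wc}$ is elicitable.*

*(ii) $\Gamma^{\rm wc}$ is a function of an elicitable functional, which may have any action domain and need not be regular.*

*(iii) $\Gamma$ is a strictly increasing function of an expectation.*

*Proof.* We have $\Gamma^{\rm wc}(K)=t$ exactly when $\max_KV_t=0$. So $\Gamma^{\rm wc}$ is regular and directional, with $u_t=v_t$ and $\sigma\equiv0$. Condition (4.1) then says that $v_t$ is constant, which is (iii). Theorems 3.4 and 4.2 thus give (P1)–(P4) and the equivalence of (i) and (iii). Clearly (i) implies (ii).

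Assume (ii), with a functional $T'$ elicited by $S$ and Bayes risk $H$. Let $p\in\Lambda_t$ and $a=T'(\{p\})$. If $S_a(q)\le S_a(p)$, then $T'([p,q])=a$ by Lemma 2.3, so $\Gamma(q)\le t$. Hence $s_a$ is a positive multiple of $v_t$.

For $q\in\Lambda_t$ it follows that $H(q)\le S_a(q)=H(p)$. By symmetry, $H$ has a constant value $H_t$ on $\Lambda_t$. For each $t$ we thus have some $\rho_t>0$ with $H_t+\rho_tV_t\ge H$.

Put $S'_t=e^{-H_t}(\rho_tV_t-1)$. By the strict concavity of $x\mapsto-e^{-x}$,

$$S'_t(q)\ge-e^{-H_t-\rho_tV_t(q)}\ge-e^{-H(q)}=S'_{\Gamma(q)}(q),$$

and the first inequality is strict unless $\Gamma(q)=t$. By Lemma 2.3, $S'$ elicits $\Gamma^{\rm wc}$. ∎

**Example 5.2.**

(i) Consider the $\alpha$-expectile on $\mathsf O=\{0,1,2\}$. For $t\in(0,1)$, the function $V_t$ is proportional to the expectation of the vector $(-(1-\alpha)t,\ \alpha(1-t),\ \alpha(2-t))$. Its successive differences are $\alpha+(1-2\alpha)t$ and $\alpha$. Their ratio is constant only if $\alpha=1/2$. For every other level, the worst-case expectile is not a function of any elicitable functional.

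The worst-case expectile is nevertheless invariant under closed convex hulls, its level sets are closed under mixtures and arbitrary unions, and its precise restriction is elicitable. These are all the conditions in Proposition 1 of Bailie and Derr (2025), which are therefore not sufficient.

(ii) Consider the $\alpha$-quantile, $\alpha\in(0,1)$, on mixtures of $\mathcal N(0,1)$, $\mathcal N(1,1)$ and $\mathcal N(2,1)$. Here $V_t$ is proportional to $\alpha-\sum_i\lambda_i\Phi(t-i)$. The ratio of $\Phi(t)-\Phi(t-1)$ to $\Phi(t-1)-\Phi(t-2)$ is strictly decreasing. So worst-case Value at Risk is not a function of any elicitable functional, on any domain that includes these credal sets.

**Remark 5.3.** The variance behaves in the opposite way. Assume the $F_i$ have finite second moments, let $S$ be the squared error, and use the Bayes risk construction of Frongillo and Kash (2021a):

$$S'_{(a,x)}=e^{-x}(S_a-x-1).$$

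Its worst-case value $e^{-x}(\max_KS_a-x-1)$ is uniquely minimised by the minimax report $a$ together with $x=\min_a\max_KS_a$. By the minimax theorem, this $x$ is the largest variance on $K$. So the worst-case variance is a component of an elicitable pair, although the variance of a single distribution is not elicitable.

## 6 Connections to the literature

### 6.1 Elicitability of precise functionals

Lemma 4.1 is a finite-dimensional version of the construction of identification functions in Lambert et al. (2008) and Steinwart et al. (2014). Formula (4.5) has the form of their scores and of the mixture representations of Ehm et al. (2016). In the precise case, the mixing measure is free. For credal sets it is constrained by (4.4), and it may fail to exist. Frongillo and Kash (2021b) characterise elicitable precise functionals through subgradients of convex functions.

### 6.2 Imprecise probabilities and robust Bayes acts

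Grünwald and Dawid (2004) showed that robust Bayes acts correspond to distributions of maximal generalised entropy. When $\Gamma$ is the identity, Theorem 3.6 addresses the inverse problem: it identifies the continuous selections from credal sets that arise in this way from a strictly proper scoring rule.

Seidenfeld, Schervish and Kadane (2012), Fröhlich and Williamson (2024) and Singh, Chau and Muandet (2025) study the scoring of reports of the credal set itself. The closest work to ours is Bailie and Derr (2025), to whom the problem, the notion of elicitability, and the necessity of (P1) and (P2) are due.

### 6.3 Revealed preference and convex analysis

The recovery of a potential from inequalities along cycles goes back to Rockafellar (1966), Afriat (1967) and Rochet (1987). Our proof of Theorem 3.6 uses their method, and Proposition 4.4 is in the spirit of Afriat's theorem. The fixed-point step in Lemma 3.5 is the standard existence argument for variational inequalities (Hartman and Stampacchia, 1966). Example 3.7(ii) is a relative of the demand function of Gale (1960), which satisfies the weak but not the strong axiom.

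Condition (4.1) is related to the question of when a quasi-concave function can be made concave (Fenchel, 1953; Kannai, 1977). In particular, the obstruction in Theorem 5.1 is the known non-concavifiability of functions with linear, non-parallel level sets; see Reny (2013). In that literature the preference or demand is given. Here the directions must first be derived from the functional, and the Bayes risk must be affine on each level set without necessarily being constant there.

## Appendix

### A Proof that (P1)–(P4) imply directionality

Fix $a\in\mathsf A$. The set $\Lambda_a$ is non-empty by Lemma 3.3(i) and convex by (P1). We construct $u_a$ and verify (α) and (β) of Lemma 3.5.

*Step 1: Good and bad directions.* Let $p\in\Lambda_a$ and $d\notin E_a$. The line $p+\mathbb Rd$ meets $\Lambda_a$ only at $p$. By Lemma 3.3(ii), whether $T([p,p+\varepsilon d])=a$ does not depend on $\varepsilon>0$, as long as the segment lies in $\mathcal M$. Call $d$ *good at $p$* if this equality holds, and *bad at $p$* otherwise.

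Let $p$ lie in the relative interior of $\Lambda_a$, and let $p'\in\Lambda_a$. Then $p=(1-\lambda)p'+\lambda p''$ for some $p''\in\Lambda_a$ and $\lambda\in[0,1)$. Mixing with $\{p''\}$ and using (P1), a direction that is good at $p'$ is good at $p$.

So all relative interior points have the same cone $G$ of good directions and the same cone $B$ of bad directions. Directions in $B$ are bad at every point of $\Lambda_a$. The cone $B$ is open by continuity, and $B\cap(-B)=\emptyset$ by (P3). From now on, $p$ is a relative interior point.

*Step 2: Convexity.* Let $d,e$ be linearly independent, and suppose the wedge $C=\{\alpha d+\beta e\mid\alpha,\beta\ge0\}$ meets $E_a$ only at $0$. We show that if $d$ and $e$ are both good, or both bad, then so is every direction between them.

A *corner* of $C$ is a credal subset of $p+C$ that contains all points of $p+C$ near $p$. Any two corners can be cut down to the same small triangle by removing pieces that miss $\Lambda_a$. By Lemma 3.3(ii), either all corners have value $a$ or none does. If $d$ and $e$ are good, all do, by (P2).

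We claim that none does if $d$ is bad. By continuity, there are $\varepsilon>0$ and a convex neighbourhood $U$ of $p$ with

$$T([z,z+\varepsilon d])\ne\Gamma(z)\qquad\text{for all }z\in U.\tag{A.1}$$

Let $x$ and $y=x+\eta d$ lie in $U$, with $0<\eta<\varepsilon$. We show that $T([x,y])=\Gamma(y)$. By Lemma 3.3(i), $b:=T([x,y])=\Gamma(z)$ for some $z\in[x,y]$. Suppose $\Gamma(y)\ne b$. Then $[y,z+\varepsilon d]$ misses the convex set $\Lambda_b$, so $T([x,z+\varepsilon d])=b$ by Lemma 3.3(ii). The segments $[x,z]$ and $[z,z+\varepsilon d]$ now have union and intersection of value $b$. Lemma 3.2 gives $T([z,z+\varepsilon d])=b$, contradicting (A.1).

Apply Lemma 3.3(i), with $Z=\mathbb Rd$, to a small parallelogram $Q=p+[0,\eta]d+[0,\eta]e$. For some $x\in p+[0,\eta]e$, this gives

$$T(Q)=T([x,x+\eta d])=\Gamma(x+\eta d)\ne a.$$

This proves the claim. Hence the corners of a wedge have value $a$ if and only if both of its edges are good.

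Now let $f$ be a direction strictly between $d$ and $e$. Split a triangular corner of $C$ along the ray in direction $f$. Suppose $d,e$ are good and $f$ is bad, or $d,e$ are bad and $f$ is good. In both cases neither piece has value $a$, while exactly one of their union and their intersection does. This contradicts Lemma 3.2.

*Step 3: Either $B$ is empty or $B\cup(-B)$ is dense.* Suppose that neither holds. Then there is $d$ such that all directions near $d$ and near $-d$ are good.

If $\dim E_a\le n-2$, choose $e\in B\setminus(E_a+\mathbb Rd)$. For small $\eta>0$, the directions $d+\eta e$ and $-d+\eta e$ are good, and they span a plane that meets $E_a$ only at $0$. Step 2 shows that $e$ is good, a contradiction.

If $\dim E_a=n-1$, consider $K_\varepsilon=[p-\varepsilon d,p+\varepsilon d]$, and let $K'$ be sufficiently close to it. Then $K'$ contains points close to both endpoints of $K_\varepsilon$. Join any $y\in K'$ to such a point on the opposite side of the hyperplane $p+E_a$, choosing either side if $y$ lies on the hyperplane.

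The resulting segment has direction close to $\pm d$. It meets the hyperplane near $p$, hence in the relative interior of $\Lambda_a$. It is thus the union of two segments of value $a$, one possibly a point, and has value $a$ by (P2). By Lemma 3.3(iii), $T(K')=a$.

So $T$ is constant near $K_\varepsilon$. Property (P4) gives $T(K_\varepsilon\vee\{q\})=a$ for every $q\in\mathcal M$. Letting $\varepsilon\to0$ gives $T([p,q])=a$. Hence $B=\emptyset$, again a contradiction.

*Step 4: The vector $u_a$.* If $B=\emptyset$, put $u_a=0$. Otherwise, choose a unit vector $v\perp E_a$. By Step 2, $B$ and $G$ partition the half-space $\{d\mid\langle v,d\rangle>0\}$ into two convex cones, the first of which is open. By separation, there is a unit vector $u_a$ such that

$$d\in B\iff\langle u_a,d\rangle>0\qquad\text{whenever }\langle v,d\rangle>0.$$

If one of the two cones is empty, take $u_a=\pm v$ accordingly.

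Every $d$ with $\langle v,d\rangle\ne0$ and $\langle u_a,d\rangle<0$ is good. This is immediate if $\langle v,d\rangle>0$, and otherwise it holds because $-d$ is bad. The open set $B$ therefore lies in $\{d\mid\langle u_a,d\rangle\ge0\}$. By Step 3, it is dense there. Together with Step 1, this proves (β).

In both cases, good directions are dense in $\{d\mid\langle u_a,d\rangle\le0\}$. By continuity, $T([p,q])=a$ whenever $\langle u_a,q-p\rangle\le0$. Lemma 3.3(iii) now gives (α) when the maximiser lies in the relative interior of $\Lambda_a$. For any other maximiser in $\Lambda_a$, translate $K$ slightly so that the maximiser moves into the relative interior, and use continuity. ∎

### B Proof of Proposition 4.5

Let $\bar\Gamma$ be the precise restriction of $\bar T$. Under either hypothesis, $T$ is directional. By continuity, $\bar T$ and $\bar\Gamma$ then have range $\bar I=[t_-,t_+]$.

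Suppose $S$ elicits $\bar T$, and fix $t_1\in I$. Let $t\in I$ with $t\le t_1$, and let $\Gamma(q)>t_1$. The crossing argument, applied to $S_{t_-}-S_t$, gives

$$H(q)\le S_t(q)\le S_{t_-}(q).$$

These affine functions $S_t$ are thus uniformly bounded on a ball, and hence on $\mathcal M$. The case $t\ge t_1$ is symmetric.

Conversely, let a bounded score $S$ elicit $T$. Take $r<t$ in $I$ and $p\in\overline{\mathcal M}$. If $\bar\Gamma(p)>t$, the crossing argument gives $S_r(p)>S_t(p)$.

If $\bar\Gamma(p)=t$, then $V_t(p)=0$. Otherwise $V_{t'}(p)$ would have a fixed non-zero sign for all $t'$ near $t$, contradicting the continuity of $\bar\Gamma$. So $p$ lies in the closure of $\Lambda_t$, which gives $S_r(p)\ge S_t(p)$. Inserting a level between $r$ and $t$ makes this inequality strict. The symmetric statements hold for reports above $\bar\Gamma(p)$.

By this monotonicity and boundedness, the limits $S_{t_\pm}=\lim_{t\to t_\pm}S_t$ exist. The extended score is strictly consistent for $\bar\Gamma$.

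Finally, approximate a compact convex $K\subseteq\overline{\mathcal M}$ by sets $K_k\in\mathcal K$. Let $t_k=T(K_k)$, with maximisers $p_k$ from (2.2). Along a subsequence, $p_k\to p\in K$ and $t_k\to t=\bar T(K)=\bar\Gamma(p)$. The point $p$ maximises $S_t$ over $K$ in each of the three possible cases:

- if $t\in I^\circ$, because $u_{t_k}\to u_t$;
- if $t=t^*$, because $S_t$ is constant;
- if $t=t_\pm$, because $S_{t_k}\to S_t$.

The argument of Lemma 2.3 shows that the extended score elicits $\bar T$. The last assertion of the proposition follows from Theorem 3.6. ∎
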